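# Enumerating Context-Free Languages with Bounded Delay, Regardless of Ambiguity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the problem of listing the words of a language, each exactly once, with only a constant number of steps between two words. Each word must then be obtained by editing an earlier one in place. Amarilli and Monet solved this problem for regular languages and asked about context-free languages. The main obstacle there is ambiguity: a word may have unboundedly many derivations, and constant time is too short even to read it.

We show that every context-free language, inherently ambiguous or not, can be enumerated with bounded delay. Given $n$, a deterministic pointer machine lists the words of length $n$ after $O(n)$ preprocessing, making $O(1)$ substitutions per word in a constant number of buffers. The whole language can likewise be listed by nondecreasing length. If the order is free, bounded delay can be achieved with the least number of buffers that the edit distance permits. In contrast to the regular case, this number is not computable from a grammar.

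## 1 Introduction

An *enumeration algorithm* lists a set of objects without repetition, and its *delay* is the longest wait between two of them. When the objects are long words, the delay can be constant only if each word is produced by editing an earlier one. This is the setting of loopless algorithms [10] and of combinatorial Gray codes [19], where algorithms are usually designed for one family of objects at a time.

Amarilli and Monet [3] proved a general theorem of this kind. Call a language *orderable* if its words can be arranged in a sequence with bounded edit distance between neighbours. The language $a^*+b^*$ is not orderable, but it can be listed with two *threads*, that is, two words that are edited separately. They showed that every regular language can be enumerated with bounded delay and an optimal, finite number of threads. They left open the case of context-free languages.

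This case has a difficulty that the regular one lacks. An automaton can be determinized, so that listing words amounts to listing runs. A grammar cannot always be made unambiguous. For instance, every grammar for the concatenations of two even palindromes has unbounded ambiguity [8]. Listing derivation trees then repeats words, and there is no time to parse a word or to compare it with earlier ones. Can duplicates be avoided at constant cost per word? Can this be done for the words of one given length? And how many threads are needed?

**Contributions.** We show that ambiguity costs only a constant factor. The language is fixed throughout, and constants may depend on it. Our main result is:

**Result 1.** *For every context-free language $L$ there are constants $t,d$ and a deterministic pointer machine that, given $n$, enumerates the words of $L$ of length $n$ with $O(n)$ preprocessing and bounded delay. It uses at most $t$ threads, and it passes from one word of a thread to the next by at most $d$ substitutions.*

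We deduce an algorithm for the whole language:

**Result 2.** *Every context-free language can be enumerated by nondecreasing length, with bounded delay and finitely many threads. The only edits needed are substitutions and insertions at the right end.*

Last, we drop the condition on the order and minimize the number of threads:

**Result 3.** *Let $L$ be context-free, and let $t$ be the least size of a partition of $L$ into languages that are orderable for the Levenshtein distance. Then $t$ is finite, and $L$ has a partition into $t$ languages that can each be enumerated with bounded delay on one thread. It is undecidable, given a grammar, whether $t=1$.*

The proof of Result 1 has three parts. First, we show that almost all words contain many independent *switches*, where a few letters can be changed without leaving the language. Second, we cover almost all words by $O(n^2)$ overlapping combinatorial rectangles, and we list their union in time linear in its size. Third, we order the words in batches of growing size. To travel between the words of a batch without repetition, we use *reservoirs* of words set aside for this purpose.

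**Related work.** The closest work is [3], from which we take the problem and the machine model. For arbitrary context-free grammars, the published bounds that we know are polynomial in the word length [9] or in the number of words already produced [7]; see [18] for a restricted class. Gray codes are known for many particular languages and for some classes defined by closure properties [19, 21]. The recent paper [2] achieves constant delay and constant auxiliary space for $\{0,1\}^n$. Like that of [3], our algorithm uses memory that grows with the number of words produced.

Listing a union of rectangles is a Boolean matrix product. Our subroutine for it combines Four Russians tabulation [4], the dense/sparse recursion of Chan [6] and Yu [24], and the merging of packed lists [1]. Chan multiplies $T\times r$ and $r\times T$ matrices in time $O(T^2)$ on a word RAM, for $r$ close to $\log^3T$. We need instead a bound in the number of ones of the product, on a pointer machine.

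**Paper structure.** Section 2 fixes the model. Section 3 studies derivation trees, and Section 4 eliminates duplicates. Section 5 proves Results 1 and 2, and Section 6 proves Result 3. Section 7 lists open problems. Proofs that are only sketched in the main text are given in full in the appendix.

## 2 Preliminaries

We fix an infinite context-free language $L\subseteq\Sigma^*$, as finite languages are trivial, and write $L_n=L\cap\Sigma^n$. We fix a grammar in Chomsky normal form for $L\setminus\{\epsilon\}$, with start symbol $S$ and with $g$ nonterminals, all useful. Each node of a derivation tree is labelled by a nonterminal, and either has two children or carries a letter. We always assume that $n$ is large enough, since finitely many lengths can be hardwired.

**Enumeration algorithms.** We use deterministic pointer machines [23]. Memory consists of records with constantly many fields, each holding a pointer or a value from a finite set. There is no arithmetic on pointers. The input $n$ is a linked list, whose records we also use to designate positions.

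A *thread* is an initially empty doubly linked list of letters. It changes only through *edits*, which substitute, insert or delete one letter at a cell designated by a pointer. An *output* instruction produces the current word of one thread. A machine enumerates a language with *bounded delay* if:

- it produces every word of the language exactly once, and no other word;
- it takes $O(1)$ steps between consecutive outputs, after the last output, and before the first one (apart from preprocessing, when allowed);
- each thread undergoes $O(1)$ edits between two of its own outputs.

In particular, each thread lists an orderable language.

**Example 2.1.** The edits of [3] are restricted to the two ends of the word, which is impossible here. In $\{a^ib^ic^jd^j\mid i,j\ge0\}$, fewer than $\min(i,j)$ such edits preserve the factor $ab^ic^jd$, so they reach no other word of the language. Hence finitely many threads would not suffice.

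**Standard tools.** We describe our algorithms as *planners*, which compute in advance the script of edits leading to each output. Working ahead in this way is standard [3, 15].

**Fact 2.2.** *Suppose that a planner finishes its $j$-th script within $O(p+j)$ steps for all $j$, and halts within $O(p+N)$ steps if there are only $N$ scripts. If the scripts have bounded length, they can be executed with preprocessing $O(p)$ and bounded delay.*

Indeed, we queue the scripts and run the planner for a large constant number of steps between outputs.

A pointer machine has no arrays, but it can perform lookups in bulk by multiset discrimination [5].

**Fact 2.3.** *A list of tuples of $O(1)$ pointers can be split into groups of equal tuples in linear time. Hence $a$ simultaneous lookups in a table of $b$ entries, keyed by such tuples, take time $O(a+b)$.*

To see this, split by the first pointer, keeping each bucket in a scratch field of the record pointed to. Then clear these fields and refine each bucket by the next pointer.

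**Fact 2.4** (Sekanina [22], Karaganis [16]). *The vertices of a finite rooted tree can be ordered cyclically in linear time, starting at the root, so that neighbours are at distance at most 3.*

It suffices to run a depth-first search, listing vertices of even depth on entry and the others on exit.

Last, the CYK algorithm decides in polynomial time whether a partially specified word can be completed to one derived from a given nonterminal. By fixing letters one at a time, we can thus list the derived words of a given length with polynomial delay, as in [9].

## 3 Switches and canonical words

This section shows that almost all words of $L_n$ have many close neighbours, and that all of them can be moved in small steps to one of $O(1)$ canonical words.

**Switches.** A *fragment* is a connected set of nodes of a derivation tree. Its *holes* are the children of its nodes that lie outside it. Its *frontier* is the sequence $x_0A_1x_1\cdots A_lx_l$ of its letters and hole labels, from left to right. Its *shape* consists of its root label, the labels $A_i$, and the lengths $|x_i|$. A *pump at $B$* is a fragment with root label $B$ and frontier $uBv$; note that $uv\neq\epsilon$.

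**Definition 3.1.** A fragment is a *switch* if some fragment has the same shape but a different frontier. A nonterminal is *recursive* if it has a pump, and *fertile* if it has a pump that is a switch.

For instance, pumps at $S$ with frontiers $aSa$ and $bSb$ are switches. Any fragment that contains a switch is a switch. Recall that a language is *bounded* if it is contained in $w_1^*\cdots w_p^*$ for some words $w_i$.

**Lemma 3.2.** *A derivation tree with no fertile label contains only $O(1)$ pairwise disjoint switches. The words of $L$ having such a tree form a bounded context-free language.*

*Proof sketch.* With many switches, one lies between two nodes with the same label. Without fertile labels, any two pumps at a nonterminal commute, which implies boundedness. ∎

For each recursive $B$, choose a pump, which is a switch if $B$ is fertile. Let $Q$ be a common multiple of the nonzero lengths $|u|,|v|$ of these pumps, and let $P$ be $Q$ times a common multiple of their lengths $|uv|$. Stacking $P/|uv|$ copies gives a pump $\pi_B$ with frontier $u_BBv_B$. We have $|u_Bv_B|=P$, both $|u_B|$ and $|v_B|$ are multiples of $Q$, and all powers of $u_B$ and of $v_B$ have period $Q$. We put $\gamma=1/(5P)$.

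Let $\kappa$ be a large even constant, at least the number of nodes of each $\pi_B$. A switch is *small* if it has at most $\kappa$ nodes. To *flip* it is to replace it by a fixed fragment of the same shape with a different frontier. This substitutes at most $\kappa$ letters. Disjoint switches can be flipped independently, and distinct sets of flips give distinct words.

Let $y$ be a word of length at most $n$ derived from $A$. Compute one derivation tree for it. Cut this tree into fragments by repeatedly removing a minimal remaining subtree with at least $\kappa/2$ nodes; what is left at the end is the last fragment. This gives at most $4n/\kappa+1$ fragments, each with at most $\kappa$ nodes. We call $y$ *rich* (for $A$) if at least $\sqrt n$ of them are switches, and *poor* otherwise.

**Lemma 3.3.** *If $\kappa$ is large enough, at most $2^{\gamma n/10}$ words are poor for $A$.*

*Proof.* There are fewer holes than fragments. So the list of shapes in preorder is a string of $O(n/\kappa)$ symbols from an alphabet of size $O(\kappa)$, with hidden constants independent of $\kappa$. This list determines $y$, except for the letters in switches. Hence there are at most $2^{O(n\log\kappa/\kappa)}|\Sigma|^{\kappa\sqrt n}$ poor words. ∎

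We fix such a $\kappa$.

**Canonical words.** A *chain* at a node labelled $B$ is a stack of copies of $\pi_B$ inserted just above that node. Put $h=2^{2gP^2}$. A *family* $f$ is a derivation tree from $S$ with at most $h$ nodes, together with a marked node having a recursive label $B$. Inserting a chain of $m\geq0$ copies there gives the *canonical word*

$$\omega_f(m)=x\,u_B^m\,z\,v_B^m\,y,$$

where $x,z,y$ depend only on $f$. The family is *fertile* if $B$ is. There are finitely many families, and each has at most one word of each length.

**Proposition 3.4.** *There is a constant $d_0$ with the following property. Given a derivation tree of a word of $L_n$, we can compute in polynomial time a* route*: a sequence of $O(n^2)$ derivation trees of words of $L_n$ that starts with the given tree, ends with a canonical word, and in which consecutive words have Hamming distance at most $d_0$. Moreover:*

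1. *if the given tree has a fertile label, the route ends in a fertile family;*
2. *if it comes with $\sqrt n$ disjoint small switches, every tree of the route comes with $n^{1/3}$ disjoint small switches.*

*Also, $\omega_f(m+1)$ is obtained from $\omega_f(m)$ by $O(1)$ substitutions and $P$ insertions at the right end.*

*Proof sketch.* Working upwards, we turn each subtree into a bounded tree with one chain, by moving pumps into that chain. Each move shifts $O(1)$ periodic factors by multiples of their period, so it changes $O(1)$ letters. Using a fertile chain whenever possible preserves the number of switches, up to a constant factor and an $O(\log n)$ loss. ∎

Bounded languages can be treated directly:

**Proposition 3.5.** *Results 1 and 2 hold for bounded context-free languages.*

*Proof sketch.* Such a language is a finite disjoint union of injective images of grids $\mathbb N^l$, which we traverse with a Gray code for compositions. ∎

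## 4 Duplicate elimination

We now show how to compute many distinct words of $L_n$ at constant amortized cost. They cannot be written out, so we first give them short names.

**Names.** Choose a constant $\varepsilon>0$ with $|\Sigma|^{2\varepsilon n}\le2^{\gamma n/10}$. Split the $n$ positions into $K=O(1)$ consecutive *zones* of length at most $\varepsilon n$. Create one record for each possible content of each zone. The *name* of a word is the $K$-tuple of its zone records. We tabulate the effect of each substitution on each zone record. By Fact 2.3, we can then apply substitutions to many names at constant amortized cost.

A *cluster of radius $R$* is a nonempty set of words of $L_n$ with a *centre*. The centre is a word of $L_n$, not necessarily in the set, and is written out with a derivation tree. Each word of the cluster is given by its name and by at most $R$ substitutions that produce it from the centre.

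**Proposition 4.1.** *For every constant $c$ there is a constant $R$ with the following property. Given a power $M$ of 16 with $2^{\gamma n}\le M\le2^{O(n)}$, we can compute in time $O(M)$ a subset of $L_n$, called a* batch*, such that:*

1. *the batch has at least $M$ words or is all of $L_n$;*
2. *it is partitioned into at most $M/n^c$ clusters of radius $R$;*
3. *the centre of each cluster with at least two words comes with $\sqrt n$ disjoint small switches.*

**Unions of rectangles.** The main step is the following lemma. Put $T=2^{\lceil n^{9/10}\rceil}$.

**Lemma 4.2.** *Let $X$ and $Y$ be sets of at most $T$ records, called rows and columns. Let $X_k\subseteq X$ and $Y_k\subseteq Y$ for $1\le k\le r$, where $r=O(n^2)$. We can list $U=\bigcup_kX_k\times Y_k$ without repetition in time $O(|U|+T^2/n^4)$, giving for each pair a* witness *$k$ whose rectangle contains it.*

*Proof.* Put $\Delta=n^{1/4}$ and $s=\lceil n^{7/8}\rceil$. Then $2^{O(s\log n)}=T^{o(1)}$. We may ignore costs of $T^{1+o(1)}$.

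*Decomposition.* We maintain disjoint products, initially just $X\times Y$. In each round we set aside a *piece* $X''\times Y''$ of each nonempty product $X'\times Y'$, and replace the product by
$$(X'\setminus X'')\times Y'\quad\text{and}\quad X''\times(Y'\setminus Y'').$$

To choose the piece, call $k$ *row-sparse* if $|X_k\cap X'|<|X'|/\Delta$, and define *column-sparse* symmetrically. If some $k$ is neither, take the *full* piece $(X_k\cap X')\times(Y_k\cap Y')$. Otherwise, let $X''$ consist of the rows of $X'$ that lie in $X_k$ for at most $2r/\Delta$ row-sparse indices $k$. Define $Y''$ symmetrically, and call the piece *light*. By averaging, it has at least half of the rows and half of the columns.

Each round removes at least a $1/\Delta^2$ fraction of the remaining pairs. After $\lceil6\Delta^2\ln n\rceil$ rounds, at most $T^2/n^6$ pairs remain, and we test each in time $O(r)$. There are $2^{O(\sqrt n\log n)}=T^{o(1)}$ pieces, so the decomposition takes time $T^{1+o(1)}$. Full pieces are listed directly.

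*Light pieces.* In a light piece every index is row-sparse or column-sparse. We list the pairs covered by row-sparse indices; the other case is symmetric.

Split the columns of the piece into *segments* of $n^5$ columns, the last possibly shorter. A *group* is a set of at most $s$ indices. For each segment and group, precompute the sorted list of the columns of the segment that lie in $Y_k$ for some $k$ in the group. An entry of this list is an offset in the segment together with a witness, so it has $O(\log n)$ bits. Cut the list into *packets* of $s$ entries, the last possibly shorter. There are $T^{o(1)}$ groups and $T^{o(1)}$ possible packets. We create one record for each, and store packets as pointers. All this takes time $T^{1+o(1)}$.

Two packed lists can be merged with $O(1)$ table lookups per packet. Keep the unread part of the current packet of each list, and an unfinished output packet. Take the smaller of the last offsets of the two current packets, counting an exhausted list as $\infty$. Move all their entries up to this offset to the output in sorted order, keeping one witness per offset. This exhausts at least one current packet and completes at most two output packets. The operation depends only on three packets, so its table has size $T^{o(1)}$.

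Each row lies in $X_k$ for $O(n^{7/4})=O(s^2)$ row-sparse indices. Split these indices into $O(s)$ groups. For each row and segment we have the *task* of merging the corresponding $O(s)$ lists, one after another. If the result has $a$ entries, every list involved has at most $a$ entries. So the task needs
$$O(s)\cdot O(1+a/s)=O(s+a)$$
steps and lookups. This bound also covers fetching the lists, unpacking the result, and converting offsets to columns. Over all pieces there are at most $T^2/n^5+T^{1+o(1)}$ tasks, and their values of $a$ sum to at most $|U|$. The total is thus $O(|U|+T^2/n^4)$.

*Lookups.* We run all tasks of a piece in lockstep. In each step, we answer one lookup for every unfinished task using Fact 2.3. A task makes polynomially many lookups, and the tables have size $T^{1+o(1)}$. So the cost beyond $O(1)$ per lookup is $T^{1+o(1)}$.

Each pair of $U$ has now been listed once or twice, and Fact 2.3 removes the repetitions. ∎

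**From grammars to rectangles.** We can now prove the proposition.

*Proof of Proposition 4.1.* We may increase $c$ freely. Put $H=M^{1/4}$. Since $M\ge2^{\gamma n}$, both $T$ and all polynomials in $n$ are $M^{o(1)}$.

An *index* is a triple $k=(A,i,j)$ with $A$ a nonterminal and $0\le i<j\le n$. There are $r=O(n^2)$ indices. Let $\mathrm{In}_k$ be the set of words of length $j-i$ derived from $A$. Let $\mathrm{Out}_k$ be the set of pairs $(x,x')$ with $|x|=i$, $|x'|=n-j$ and $S\Rightarrow^*xAx'$. Both sets can be listed with polynomial delay; for the second, treat the distinguished $A$ as a new letter. We identify $\mathrm{Out}_k\times\mathrm{In}_k$ with a subset of $L_n$. Call $k$ *large* if $|\mathrm{In}_k|\ge H$.

*Step 1: choosing the sides.* For each large $k$ we build a set $Y_k\subseteq\mathrm{In}_k$ and give each of its words a centre. For a rich word $y$, fix a *ball* of $n^{c+3}$ words, including $y$, obtained by flipping at most $2c+7$ of its switches. We go through $\mathrm{In}_k$ and treat each word $y$ not yet in $Y_k$ as follows.

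- If $y$ is poor, add it as its own centre.
- If $y$ is rich and its ball meets a previously *opened* ball, add $y$ with the centre of that ball.
- Otherwise, open the ball of $y$, with centre $y$. Add its missing words to $Y_k$ with this centre.

We stop when $\mathrm{In}_k$ is exhausted or $|Y_k|\ge H^3$. Then $H\le|Y_k|\le2H^3$. Each word is within Hamming distance $R=2\kappa(2c+7)$ of its centre. The opened balls are disjoint subsets of $Y_k$, so by Lemma 3.3 the number of centres is at most
$$|Y_k|/n^{c+3}+2^{\gamma n/10}\le2|Y_k|/n^{c+3}.$$

Let $X_k$ consist of the first $\lceil M/|Y_k|\rceil$ elements of $\mathrm{Out}_k$, or of all of them if there are fewer. Then $|X_k|\le H^3$ and $|X_k||Y_k|\le2M$.

We also write out a set $E$ of exceptional words. For each rule $A\to BC$ and all $i<l<j$, it contains
$$\mathrm{Out}_{(A,i,j)}\times\mathrm{In}_{(B,i,l)}\times\mathrm{In}_{(C,l,j)}$$
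whenever each of the three factors has fewer than $H$ elements. Thus $|E|=O(n^3H^3)$. Using tries, this whole step takes time $M^{3/4+o(1)}$.

*Step 2: coverage.* Let $W=E\cup\bigcup_{k\text{ large}}X_k\times Y_k$. We claim that $|W|<M$ implies $W=L_n$.

Take a derivation tree of $w\in L_n$. Each node has an index, given by its label and the interval it spans. Choose a lowest node that is the root or has a large index, and let $k$ be its index. This node is not a leaf, and the indices of its children are not large. If $|\mathrm{Out}_k|<H$, which holds in particular at the root, then $w\in E$.

Otherwise $k$ is large and $|\mathrm{Out}_k|\ge H$. As $|X_k||Y_k|\le|W|<M$, the definition of $X_k$ forces $X_k=\mathrm{Out}_k$. Then $|Y_k|<H^3$, so $Y_k=\mathrm{In}_k$. Hence $w\in X_k\times Y_k$, proving the claim.

*Step 3: aligning the rectangles.* Different indices cut the word at different positions, so Lemma 4.2 does not yet apply. An *instance* consists of zones $I\le J$ and a content $\zeta$ for these zones. Its indices are the large $k=(A,i,j)$ with position $i+1$ in $I$ and position $j$ in $J$. Its rows are contents of the zones before $I$ and after $J$. Its columns are contents of the zones strictly between them.

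For each such $k$, the words of $X_k\times Y_k$ that agree with $\zeta$ form a product $X_{k,\zeta}\times Y_{k,\zeta}$ of rows and columns. Moreover,
$$\sum_\zeta|X_{k,\zeta}||Y_{k,\zeta}|=|X_k||Y_k|.$$
There are $O(M^{1/10})$ instances. So we can compute all these sets, with one record per row or column that occurs in an instance, in time $M^{17/20+o(1)}$.

In each instance, sort the indices by nonincreasing $|Y_{k,\zeta}|$. Let $X'_k$ be the set of rows that first occur in $X_{k,\zeta}$, and let $Y'_k=\bigcup_{k'\ge k}Y_{k',\zeta}$. The products $X'_k\times Y'_k$ are disjoint and cover all rectangles of the instance, and $|Y'_k|\le r|Y_{k,\zeta}|$. Cut each product into *tiles* by splitting its rows and columns into sets of size $T$, the last possibly smaller. Over all instances, the number of tiles multiplied by $T^2$ is at most
$$\sum_{k,\zeta}\bigl(|X_{k,\zeta}|+T\bigr)\bigl(r|Y_{k,\zeta}|+T\bigr)\le2r^2M+M^{17/20+o(1)}=O(n^4M).$$

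*Step 4: listing.* Apply Lemma 4.2 to the tiles in turn, with all rectangles of the instance restricted to the tile. Stop once $K^2M$ pairs have been listed or no tile remains. By the last bound, the terms $T^2/n^4$ sum to $O(M)$, and they also pay for preparing the tiles. So this takes time $O(M)$.

Each word is listed at most once for each pair $(I,J)$. Together with $E$, we therefore have at least $M$ distinct words or all of $W$. By Step 2, this gives condition 1.

For each listed pair with witness $k$, we recover its element of $X_k$ and its element of $Y_k$ by Fact 2.3. Group the pairs that have the same $k$, the same element of $X_k$, and the same centre in $Y_k$. These two elements form the centre of the cluster. The words of $E$ are singleton clusters. The number of clusters is at most
$$\sum_k|X_k|\cdot\frac{2|Y_k|}{n^{c+3}}+|E|=O(M/n^{c+1}),$$
which gives condition 2. A poor word is the centre of no other word. So for a cluster with at least two words, we can extend the tree of its rich centre in $Y_k$, which gives condition 3.

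For $c$ large, we can write out, parse and name all centres in time $O(M)$. We compute the other names by $R$ rounds of bulk lookups, and keep one occurrence of each name. ∎

## 5 Bounded-delay enumeration

We now prove Result 1. Let $N=|L_n|$. In time $O(n)$ we test whether some fertile family has a word of length $n$. If none does, then by Proposition 3.4 no derivation tree of a word of $L_n$ has a fertile label, and we conclude by Lemma 3.2 and Proposition 3.5. So assume that one does.

**Overall scheme.** We use one thread for each family having a word of length $n$, and initialize it with that canonical word. After an initial phase, the planner works in stages, using batches of geometrically growing size. Every stage starts and ends with each thread on its canonical word. The $O(1)$ edits that bring a thread back are prepended to its next script.

Each stage must travel among words that earlier stages may have output. We make this possible by keeping words in reserve. Put $q=\lfloor n/(4P)\rfloor$ and $\mu=q^2$. Every word of $L_n$ is *fresh*, *spare* or *used*. Initially all are fresh, and a word becomes used when we decide to output it. A *reservoir* is created from $\mu$ fresh words, which become spare.

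Let $c$ be a large constant, chosen below, and let $R$ be given by Proposition 4.1. Put $D=\max(2R,14\kappa)$. We maintain the following invariant.

> $(\star)$ Every non-fresh word is recorded under its name, with a pointer to a reservoir whose words are all within Hamming distance $D$ of it. The words of a reservoir point to that reservoir.

A reservoir will lose at most one spare word in each stage before the last. There will be $O(n)$ stages, fewer than $\mu$, so no reservoir runs out.

**Initial phase.** The fertile canonical word has at least $3q+1$ disjoint small switches. Form three sets of $q$ switches, and call one further switch the *flag*. Go through the $2^q$ settings of the first set in binary reflected Gray code order. For each setting, output the $\mu$ words in which exactly one switch of the second set and exactly one of the third are flipped, and the flag is not. The same $\mu$ words with the flag flipped form their reservoir.

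Consecutive words differ in $O(1)$ positions. The first and last are close to the canonical word, since the Gray code is cyclic. A change of setting takes $O(q)$ steps, so the $j$-th script is ready at time $O(n+j)$. This phase has $M_0=2^q\mu\ge2^{\gamma n}$ outputs. Afterwards, the planner builds the zone records and establishes $(\star)$ in time $O(M_0)$.

We then run one stage for each power $M$ of 16, beginning with the least $M\ge8M_0$. A stage computes a batch by Proposition 4.1, and finds its fresh words by Fact 2.3. It is *ordinary* if the batch has at least $M$ words. Otherwise the batch is $L_n$, and the stage is *final*. Since $N\ge2^{3q}$, the first stage is ordinary. The final one has $N<M\le16N$, so there are $O(n)$ stages.

**Ordinary stages.** We select disjoint sets of words to output, called *parcels*.

1. In each cluster with more than $\mu$ fresh words, make a reservoir from $\mu$ of them. The other fresh words of the cluster become used, point to this reservoir, and form a parcel.
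2. For each such cluster, compute a route from its centre by Proposition 3.4. Every word $v$ of the route comes with $n^{1/3}$ disjoint small switches. Form $\mu$ distinct words by flipping at most seven of them. If all these words are fresh, make them a reservoir. Otherwise, take the reservoir to which one of them points. In both cases we obtain a reservoir within distance $D+7\kappa$ of $v$.
3. From each distinct reservoir obtained in step 2, take one spare word. It becomes used and forms a parcel, which we *assign* to all route words that led to this reservoir.

These steps preserve $(\star)$.

Build a graph whose vertices are the parcels and the threads, where a thread stands for its canonical word. Join the parcels assigned to consecutive words of a route. Join each parcel of step 1 to the parcel assigned to its centre. Join the parcel assigned to the last word of each route to the thread of the family where it ends. Any two words at equal or adjacent vertices have Hamming distance $O(1)$, and every parcel is connected to a thread.

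Choose a spanning forest with exactly one thread in each tree, as its root, and order each tree by Fact 2.4. The thread outputs the parcels of its tree in this order, and the words of each parcel in any order. All scripts then have bounded length. Within a cluster, we compute a script in constant time, by undoing the substitutions of one word and applying those of the next. For any other script, we write out the two words and compare them.

**The final stage.** The parcels are now the nonempty sets of fresh words of each cluster, and the sets of spare words of each reservoir. They partition the words not yet used. Assign to a fresh word its own parcel, and to any other word the parcel of the reservoir it points to. By $(\star)$, every word of $L_n$ is within distance $D$ of all words of its assigned parcel.

Parse one word of each parcel and compute a route from it. Join parcels and threads along these routes, and output the parcels as before. Every word of $L_n$ has now been output exactly once.

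**Running time.** A stage with parameter $M$ creates $O(n^2M/n^c)$ reservoirs, each with $O(n^2)$ words. So for $c\ge5$, the table of non-fresh words has size $O(M)$ during this stage. The final stage has $O(n^2M/n^c)+2^q$ parcels, where $2^q\le M^{1/3}$.

Computing the batch, finding its fresh words, and handling the words inside clusters take time $O(M)$. The remaining work consists of parsing, computing routes, forming reservoirs and comparing words. Its lookups are made in bulk, except that the reservoirs created during step 2 are also kept in a trie. This work takes time $O(M+n^{c_0}M/n^c)$ for some $c_0$ independent of $c$. We choose $c\ge\max(c_0,5)$. Each stage then takes time $O(M)$.

After an ordinary stage, at most $\mu M/n^c=o(M)$ words of its batch are still fresh. At most $M_0+o(M)\le M/8+o(M)$ words are spare. Hence at least $M/2$ words are used.

It follows that $\Omega(M)$ scripts are ready before the stage with parameter $M$ begins; for the first stage this holds because $M\le128M_0$. That stage ends by time $O(n+M)$. So the $j$-th script is ready at time $O(n+j)$, and the planner halts by time $O(n+N)$. Fact 2.2 concludes the proof of Result 1. ∎

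**All lengths.** We now prove Result 2. By Proposition 3.5, we may assume that $L$ is not bounded. By Lemma 3.2 there is a fertile nonterminal, and by Proposition 3.4 there is a fertile family. So among any $P$ consecutive large lengths, one has $|L_n|\ge2^{\gamma n}$.

The planner treats the lengths in turn, with one thread per family. If length $n$ has a fertile canonical word, it proceeds as above. Otherwise $L_n$ is contained in a fixed bounded language, so it has polynomial size. The planner then lists it in polynomial time and runs a final stage with singleton parcels. A thread passes from one canonical word to the next by $O(1)$ substitutions and insertions at the right end (Proposition 3.4).

We must prevent a thread from staying silent for many lengths and accumulating edits. At each length, we can force one chosen thread to output a word. In the final stage, we join it to the parcel assigned to its canonical word, and include this edge in the forest. The families with the same length modulo $P$ take turns in being chosen. Each thread then undergoes $O(1)$ edits between its outputs.

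If the $j$-th word has length $n$, its script is ready at time $O(j+n^{O(1)})$. This is $O(j)$, because $j\ge2^{\gamma(n-P)}$. Fact 2.2 applies again. ∎

## 6 Extensions

We now prove Result 3. Distances in this section are Levenshtein distances.

**The optimal number of threads.** We cannot keep the length order while minimizing the number of threads. For example, $a^*+b^*+\{a^ib^j\mid i+j\text{ even}\}$ is orderable, but its only words of odd length $n$ are $a^n$ and $b^n$.

For a family $f$, let $L^f$ be the set of words of $L$ that can be joined to a word of $f$ through words of $L$ of the same length, with steps of distance at most $d_0$. These sets are infinite and decidable. By Proposition 3.4, they cover all but finitely many words of $L$.

Call two languages *close* if, for some $e$, there are infinitely many pairs of words, one from each, at distance at most $e$. The *classes* are the connected components of closeness on the sets $L^f$. Let $C_1,\dots,C_t$ be the unions of the classes.

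**Theorem 6.1.** *The language $L$ has no partition into fewer than $t$ orderable languages. It has a partition into $t$ languages that can each be enumerated with bounded delay on one thread.*

*Proof.* For every $e$, sufficiently long words from different $C_i$ are at distance more than $e$. As in [3], any sequence with bounded steps and no repetitions must eventually stay in one $C_i$. Each $C_i$ is infinite, which proves the lower bound.

Choose $n_1$ such that every word of $L$ of length at least $n_1$ lies in exactly one $C_i$. The shorter words can be output first by one of the machines. It remains to enumerate the set $C$ of words of length at least $n_1$ in one $C_i$.

Choose $e\ge\max(d_0,P)$ that witnesses all close pairs of sets $L^f$. Call a set *$e$-connected* if any two of its words are joined within it by steps of distance at most $e$. For every $a\ge n_1$ and all large enough $b$, the set
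$$C[a,b)=\{w\in C\mid a\le|w|<b\}$$
is $e$-connected. Indeed, each word is joined to a canonical word of its own length. The words of one family are joined to each other. For $b$ large, the set also contains a pair of words linking any two close sets $L^f$ of the class.

Fix a family in the class, with words $\omega(m)=xu^mzv^my$. We can increase or decrease $m$ in constant time by editing next to $z$. Choose a multiple $m_1$ of 4 with $|\omega(m_1)|\ge n_1$. Call $\omega(m)$ *reserved* if $m\ge m_1$ and $m\not\equiv3\pmod4$.

Round $j$ starts with the thread holding $\omega(m_j)$, where $4\mid m_j$ and $|\omega(m_j)|\ge n_j$. A background computation finds by exhaustive search some $n_{j+1}>|\omega(m_j+3)|$ such that $C[n_j,n_{j+1})$ is $e$-connected. This set contains at least four consecutive words $\omega(m)$, so each of its reserved words is within distance $3e$ of one of its unreserved words. The unreserved words are therefore $7e$-connected. By Fact 2.4, the computation can prepare bounded scripts that leave $\omega(m_j)$, output all these words, and return to $\omega(m_j)$. We pad the computation to take at least $n_{j+1}$ steps. The round proceeds as follows.

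1. Output $\omega(m_j),\omega(m_j+4),\dots$, one word per step of the background computation. Define $m_{j+1}$ so that the last one is $\omega(m_{j+1}-4)$.
2. Output $\omega(m_{j+1}-3),\omega(m_{j+1}-7),\dots,\omega(m_j+1)$, and return to $\omega(m_j)$.
3. Execute the prepared scripts.
4. Output $\omega(m_j+2),\omega(m_j+6),\dots,\omega(m_{j+1}-2)$, and move to $\omega(m_{j+1})$.

The lengths of the walks are kept in unary counters. The padding gives $|\omega(m_{j+1})|\ge n_{j+1}$, as the next round requires.

Step 2 deletes exactly the cells inserted in step 1, so the prepared scripts can refer to the original cells of $\omega(m_j)$. We tag the cells inserted in step 1. The background computation can then read the original cells by starting from the two ends of the list and from $z$. It simulates its scripts on a copy, and records where $z$ lies at the end.

The delay is bounded, and every word of $C$, reserved or not, is output exactly once. ∎

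**Deciding orderability.** For a DFA, the number $t$ can be computed in polynomial time [3]. For grammars we have:

**Theorem 6.2.** *It is undecidable whether a given context-free grammar generates an orderable language.*

*Proof sketch.* We build two languages that check alternate steps of a Turing machine. Their union is orderable exactly when they are close. By compactness, this happens exactly when the machine runs forever from some finite configuration. ∎

Theorems 6.1 and 6.2 together give Result 3.

## 7 Conclusion and future work

Every context-free language can be enumerated with bounded delay, both at a fixed length and as a whole, however ambiguous it is. Moreover, orderability and bounded-delay enumerability on one thread coincide for context-free languages, although this property is undecidable.

The algorithm of Result 1 uses memory $O(n+|L_n|)$, and we do not know whether polynomial memory suffices for arbitrary grammars. We have not tried to optimize the dependence on the grammar. It would also be interesting to treat multiple context-free languages, for which Lemma 4.2 would have to handle any polynomial number of rectangles.

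## A Proofs for Section 3

**Proof of Lemma 3.2.** Fix $a$ disjoint switches in a tree. The *weight* of a node is the number of them that lie inside its subtree. It exceeds the sum of the weights of the children by at most one. So the path that always descends to the heavier child has $\Omega(\log a)$ distinct weights.

If this path has more than $2g$ distinct weights, two of its nodes have the same label and weights differing by at least two. Two switches then lie inside the upper subtree but not inside the lower one. At most one of them contains the lower node. The other is connected, so it avoids the lower subtree and lies in the pump between the two nodes. Their label is thus fertile. This proves the first claim.

For the second, delete the fertile nonterminals and trim the grammar. Take two pumps at a remaining nonterminal $B$, with frontiers $uBv$ and $u'Bv'$. Stacking them in the two orders gives pumps of the same shape. As $B$ is not fertile, $uu'=u'u$ and $vv'=v'v$. By a theorem of Ginsburg and Spanier [13], a trimmed grammar in which these commutations hold for every nonterminal generates a bounded language. ∎

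**Proof of Proposition 3.4.** Call a subtree *normal* if it is obtained from a tree with at most $h$ nodes, its *core*, by inserting at most one chain. Leaves are normal. We make the subtrees of the given tree normal in postorder, visiting the larger child first. We never change the root label or the yield length of the subtree being processed.

*Moves.* When we reach a node, its subtree consists of a core with at most $2h+1$ nodes and at most two chains. If the core has no recursive label, it has no chain and fewer than $2^g$ nodes, so it is normal. Otherwise choose a *target*: a core node with a recursive label, fertile if possible.

First empty the chains at other nodes. Each move removes one copy from such a chain and adds one to the chain at the target.

Then, while the core has more than $h$ nodes, it has a downward path with more than $2gP^2$ nodes. Two nodes of this path agree on all of the following:

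- their label;
- the numbers of core letters to the left and to the right of their subtree, modulo $P$;
- whether their subtree contains the target.

The pump between them avoids the target, and its frontier $uBv$ has $P\mid|u|$ and $P\mid|v|$. One move deletes it and adds $|uv|/P$ copies to the chain at the target.

There are $O(n)$ moves per node. For $n>h$, the final tree has a nonempty chain, so its yield is canonical. By induction, if a subtree originally had a fertile label, then its final core has one, and its chain, if any, is fertile. This gives claim 1.

*Distances.* Before a move, the yield of the current subtree is a concatenation of $O(1)$ factors of period $Q$, namely core letters and powers of words $u_B,v_B$. The move deletes two factors and inserts two, all of bounded length divisible by $Q$. Consider a position that is not within a suitable constant distance of a factor boundary or of these four places. It receives a letter of the same periodic factor, shifted by a multiple of $Q$, so it is unchanged. Hence the Hamming distance is $O(1)$. The same argument compares $\omega_f(m)$ with $\omega_f(m+1)$.

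*Switches.* Since larger children come first, at any time the tree differs from the given one only inside $O(\log n)$ disjoint subtrees: the current one and the maximal finished ones outside it. Given switches that avoid these subtrees survive. A switch that meets one of them without lying inside it contains its root, so there are $O(\log n)$ such switches.

Suppose that one of these subtrees originally contained $j$ of the given switches. We claim that its fertile chains now have at least $j/P-O(1)$ copies. First let it be finished. If it originally had no fertile label, then $j=O(1)$ by Lemma 3.2. Otherwise its yield has length at least $j$, so its fertile chain has at least $(j-h)/P$ copies.

For the current subtree, the claim holds when processing begins, by the claim for its two children. No move decreases the number of fertile copies, because the target is fertile whenever one of the chains is.

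Each fertile copy is a small switch. So we always have at least $\sqrt n/P-O(\log n)\ge n^{1/3}$ disjoint small switches. This gives claim 2. ∎

**Proof of Proposition 3.5.** Let $L\subseteq w_1^*\cdots w_p^*$ with nonempty $w_i$, and let $\varphi$ be the morphism sending new letters $a_i$ to $w_i$. Eilenberg's cross-section theorem [11] gives a regular subset $F$ of $a_1^*\cdots a_p^*$ that $\varphi$ maps bijectively onto $w_1^*\cdots w_p^*$. The language $F\cap\varphi^{-1}(L)$ is context-free and in bijection with $L$. Its exponent vectors form a semilinear set [20]. By [12], this set is a finite disjoint union of sets
$$e_0+\mathbb Ne_1+\dots+\mathbb Ne_l$$
with $e_1,\dots,e_l$ linearly independent. We use one thread for each, and hardwire those with $l=0$.

Put $Q'=\prod_i|w_i|$. By splitting coefficients into residue classes, we may replace each $e_i$ with $i\ge1$ by any positive multiple. So assume that all their coordinates are divisible by $Q'$, and that they all add the same length $P'$ to the word. In one thread, the words of a given length then correspond to the vectors of $\mathbb N^l$ with a given sum $m$.

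We list these vectors from $(m,0,\dots,0)$ to $(0,\dots,0,m)$ by the recursive Gray code for compositions [17]. The last coordinate goes from $0$ to $m$. For each of its values, the other coordinates are listed recursively, alternately forwards and backwards. Each step moves one unit between two coordinates, and is found in constant time from their parities and zero tests. To pass to sum $m+1$, increment the coordinate holding the whole sum and reverse direction. The coordinates are kept in unary.

In one thread, each power of a word $w_i$ starts at a fixed position modulo $Q'$. So a letter is determined by the power containing it and by its position modulo $Q'$, which we store in its cell. Each step moves the boundaries between powers by $O(1)$ cells. With pointers to these boundaries, we update the word in constant time by substitutions and insertions at the right end.

For Result 1, we initialize the threads having words of length $n$ in time $O(n)$. For Result 2, the lengths in each thread form a progression of difference $P'$. An eventually periodic schedule of the threads therefore gives the length order. ∎

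## B Proofs for Section 6

**Proof of Theorem 6.2.** It is undecidable whether a deterministic Turing machine runs forever from some finite configuration [14]. Take a machine with at least one transition. Write its configurations as nonempty words over an alphabet $\Gamma$, and write $c\vdash c'$ for one step. Let $\tilde c$ be the mirror image of $c$ over a disjoint copy $\tilde\Gamma$ of $\Gamma$. As in the usual encoding of computations, the languages
$$L'=\{c\,\widetilde{c'}\mid c\vdash c'\}^*,\qquad L''=\{\tilde c\,c'\mid c\vdash c'\}^*\,\tilde\Gamma^*$$
are infinite and effectively context-free. Put $L=L'\cup L''$.

*The language $L$ is orderable if and only if $L'$ and $L''$ are close.* An ordering of $L$ visits both languages infinitely often, so it witnesses closeness.

Conversely, let $V$ be $L'$ or $L''$. It contains $\epsilon$, and $Vz\subseteq V$ for some nonempty word $z$. Let $e$ be at least $|z|$ and the pumping constant of $V$. Choose $a$ such that words of $L$ of length at least $a$ and at distance at most $e$ lie in the same $C_i$. From any $w\in V$ with $|w|\ge a$, we reach $wz^a$ by appending copies of $z$. We then reach $z^a$ by pumping $w$ down within $V$ and erasing what remains. All steps have distance at most $e$, and all words have length at least $a$. So all long words of $V$ lie in one $C_i$. If $L'$ and $L''$ are close, then $t=1$, and $L$ is orderable by Theorem 6.1.

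*The two languages are close if and only if the machine has an infinite computation.* Given such a computation $c_0\vdash c_1\vdash\cdots$, the words $c_0\tilde c_1\cdots c_{2j}\tilde c_{2j+1}$ are in $L'$. Deleting the prefix $c_0$ gives words of $L''$, so the languages are close.

Conversely, take infinitely many pairs in $L'\times L''$ at bounded distance. Pass to a subsequence in which both words converge letter by letter, to infinite words $\alpha$ and $\beta$. We may also assume that the number and types of the edits are fixed, and that each edit position is constant or tends to infinity. Then $\alpha$ and $\beta$ have a common infinite suffix.

In $L'$, the length of a maximal block over $\tilde\Gamma$ is bounded in terms of the preceding block. So $\alpha$ has no suffix in $\tilde\Gamma^\omega$. Similarly, $\beta$ has no suffix in $\Gamma^\omega$. The common suffix therefore alternates infinitely often between the two alphabets. Any two consecutive complete blocks in it encode one step of the machine, by the definition of $L'$ or of $L''$. This gives an infinite computation. ∎
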